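\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\Cube}{\mathrm{Cube}}

\begin{document}

\title[Cubical and Path Homologies Differ]
{A Short Proof that the Cubical and Path Homologies of Graphs Differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcelo, Greene, Jarrah, and Welker found a graph on ten vertices whose
second path homology vanishes and whose second discrete cubical homology
does not. We give a short proof of their theorem from the definitions.
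The graph consists of an octagon and two poles, and the cubical statement
comes down to the fact that a hexagon cannot wind around an octagon. The
same decomposition gives proofs by hand of the results in dimension three,
which they obtained by computer.
\end{abstract}

\maketitle

\section{Introduction}

A simple graph $X$ has discrete cubical homology groups
$\HH^\Cube_\bullet(X)$, defined by Barcelo, Capraro, and White \cite{BCW},
and path homology groups $\HH^\Path_\bullet(X)$, defined by Grigor'yan,
Lin, Muranov, and Yau \cite{GLMY1,GLMY2}. Barcelo, Greene, Jarrah, and
Welker separated the two theories by exhibiting a graph $G$ with
$\HH_2^\Path(G)=0$ and $\HH_2^\Cube(G)\neq0$ \cite[Theorem 6.1]{BGJW}. The
cubical statement is the harder one. They prove it by counting, with signs,
the singular squares that cover a fixed quadrilateral. To see that the
count vanishes on boundaries, they classify the ways in which a singular
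$3$-cube can contain such squares, and then compare signs along the twelve
edges of the cube. Greene and Jamil \cite{GJ} have developed this method
into a theory of monophobic cubes. Jamil and Behrens \cite{JB} combine that
theory with a spectral sequence to compute $\HH_2^\Cube$ for the ``Greene
spheres'', a family whose first member is $G$.

Our proof counts instead how often the boundary of a square winds around
the equator of $G$. This count has the right signs automatically, and it
requires no classification of labeled cubes. It is modeled on the
Mayer--Vietoris connecting map, which is used in \cite{BCW,BGJW2} for
suspensions whose poles are so far apart that no relevant cube meets both.
The poles of $G$ are too close for that. The new observation is that a
$3$-cube meeting both poles is harmless, because its other six corners form
a hexagon, and a hexagon is too short to go around the equator. For the
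path statement we use the same three boundaries as \cite{BGJW}, but an
orientation of the edges replaces their lexicographic elimination and
their rank computation.

Section~\ref{sec-def} recalls the definitions, and Section~\ref{sec-map}
recalls the natural map between the theories. The main theorem is proved in
Section~\ref{sec-main}, which depends only on Section~\ref{sec-def} and
quotes no outside result. Section~\ref{sec-higher} is a supplement: it
gives the self-contained proofs in dimension three that are requested in
\cite[Section 6]{BGJW}. Section~\ref{sec-comments} contains a remark and a
question.

\section{Background: The Two Chain Complexes}\label{sec-def}

Coefficients lie in a nonzero commutative ring $R$ with unit. A
\emph{graph map} sends adjacent vertices to equal or adjacent vertices. In
particular, it does not increase distances.

\subsection*{Cubical Chains}
A \emph{singular $n$-cube} in $X$ is a graph map $\sigma$ from the cube
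graph $Q_n=\{0,1\}^n$ to $X$. Its faces $f_i^-\sigma$ and $f_i^+\sigma$ are
obtained by setting the $i$th coordinate equal to $0$ and to $1$. It is
\emph{degenerate} if $f_i^-\sigma=f_i^+\sigma$ for some $i$. The module
$\CC_n^\Cube(X)$ is the free module on the singular $n$-cubes modulo the
degenerate ones, and $\HH^\Cube_\bullet(X)$ is the homology for the
boundary operator
\[
\partial\sigma=\sum_{i=1}^n(-1)^i(f_i^-\sigma-f_i^+\sigma).
\]
We write $(a,b)$ for the $1$-cube from $a$ to $b$, and
$\langle a,b,c,d\rangle$ for the $2$-cube with values $a,b,c,d$ at the
cyclically ordered corners $00,10,11,01$.

\subsection*{Path Chains}
Consider linear combinations of tuples of vertices, where a tuple with two
equal consecutive entries is zero, and put
\[
\partial(w_0,\dots,w_n)=\sum_{i=0}^n(-1)^i(w_0,\dots,\widehat{w_i},\dots,w_n).
\]
The tuple $(w_0,\dots,w_n)$ is an \emph{$n$-walk} if consecutive entries
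are adjacent. The module $\CC_n^\Path(X)$ consists of those combinations of
$n$-walks whose boundary is again a combination of walks. The homology of
this complex is $\HH_\bullet^\Path(X)$.

Write $[a,b,c,d]=(a,b,c)-(a,d,c)$. The two complexes coincide in dimensions
$0$ and $1$, and
\begin{equation}\label{square}
\partial\langle a,b,c,d\rangle=\partial[a,b,c,d]=(a,b)+(b,c)-(a,d)-(d,c).
\end{equation}
The following description is standard; see \cite[Proposition 4.2]{GLMY1}.

\begin{Lemma}\label{span}
$\CC_2^\Path(X)$ is spanned by the walks $(a,b,c)$ with $a,c$ equal or
adjacent, together with the brackets $[a,b,c,d]$ for which $a,b,c,d$ is a
$4$-cycle.
\end{Lemma}

\begin{proof}
The only condition on a combination of $2$-walks is that, for each pair of
distinct non-adjacent vertices $a,c$, the coefficients of the walks from
$a$ to $c$ sum to zero.
\end{proof}

\section{The Map from Cubical Chains to Path Chains}\label{sec-map}

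For completeness we include the comparison result of
\cite[Section 5]{BGJW}, with a condensed form of the proof given there.
For a permutation $\tau$ of $\{1,\dots,n\}$, let $\gamma_\tau$ be the walk
in $Q_n$ that starts at $(0,\dots,0)$ and raises the coordinates
$\tau(1),\dots,\tau(n)$ in turn. For a singular $n$-cube $\sigma$, put
$\psi(\sigma)=\sum_\tau\operatorname{sign}(\tau)\,\sigma\circ\gamma_\tau$.

\begin{Proposition}
$\psi$ is a chain map $\CC^\Cube(X)\to\CC^\Path(X)$. The induced map
$\psi_*$ on homology is bijective in dimensions $0$ and $1$, and onto in
dimension $2$.
\end{Proposition}

\begin{proof}
Each $\gamma_\tau$ takes a step in every direction, so $\psi$ kills
degenerate cubes. In $\partial\psi(\sigma)$, the terms that omit an
interior vertex cancel in pairs, by interchanging the two steps at that
vertex. The terms with $\tau(1)=i$ that omit the first vertex sum to
$(-1)^{i-1}\psi(f_i^+\sigma)$. The terms with $\tau(n)=i$ that omit the
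last vertex sum to $(-1)^n(-1)^{n-i}\psi(f_i^-\sigma)$. Hence
$\partial\psi=\psi\partial$, which also shows that
$\psi(\sigma)\in\CC_n^\Path(X)$.

In dimensions $0$ and $1$, $\psi$ is the identity. In dimension $2$ it is
onto by Lemma~\ref{span}, since $\psi\langle a,b,c,a\rangle=(a,b,c)$ and
$\psi\langle a,b,c,d\rangle=[a,b,c,d]$. So the two complexes have the same
$1$-boundaries, and every path $2$-cycle lifts to a cubical $2$-cycle.
\end{proof}

\section{Example: The Theories Differ in Dimension Two}\label{sec-main}

\begin{Definition}
Fix $m\ge4$. The graph $G=G_m$ consists of a $2m$-cycle $Z$, called the
\emph{equator}, with consecutive vertices $v_i$ $(i\in\mathbb{Z}/2m)$, and
two \emph{poles} $N$ and $S$. The pole $N$ is joined to the $v_i$ with $i$
even, and $S$ is joined to the $v_i$ with $i$ odd.
\end{Definition}

The graph of \cite[Theorem 6.1]{BGJW} is $G_4$. In the labels used there,
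$N=1$, $S=10$, and the equator is $2,6,3,8,5,9,4,7$.

\begin{Theorem}\label{main}
$\HH_2^\Path(G)=0$ and $\HH_2^\Cube(G)\ne0$.
\end{Theorem}

The graph $G$ is bipartite, and its poles are at distance $3$. A $4$-cycle
therefore consists of one pole and three consecutive vertices
$v_{i-1},v_i,v_{i+1}$. We call this quadrilateral $F_i$, and list its
vertices in the cyclic order
\[
N,\,v_{i-1},\,v_i,\,v_{i+1}\quad(i\text{ odd}),\qquad\qquad
v_i,\,v_{i-1},\,S,\,v_{i+1}\quad(i\text{ even}).
\]
This defines a path chain $[F_i]$ and a singular square
$\langle F_i\rangle$. The equator carries the $1$-cycle
\[
z=\sum_{i\text{ even}}\big((v_i,v_{i+1})-(v_i,v_{i-1})\big)
 =\sum_{i\text{ odd}}\big((v_{i-1},v_i)-(v_{i+1},v_i)\big).
\]

\begin{proof}[Proof that $\HH_2^\Path(G)=0$]
Orient the edges by $N\to v_{\rm even}\to v_{\rm odd}\to S$. By
Lemma~\ref{span}, every $2$-chain is a combination of brackets and of
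\emph{backtracks} $(a,b,a)$. For an edge $a,b$ and a $4$-cycle $a,b,c,d$ we
have
\begin{align*}
\partial(a,b,a,b)&=(b,a,b)-(a,b,a),\\
\partial\big((d,a,b,c)-(d,a,d,c)-(d,c,b,c)\big)
 &=[a,b,c,d]-[d,a,b,c]+(d,a,d)-(c,b,c).
\end{align*}
So modulo boundaries we may reverse a backtrack, and we may rotate a
bracket at the cost of backtracks. Since also $[a,d,c,b]=-[a,b,c,d]$, every
$2$-cycle is homologous to one of the form
\[
x=\sum_i c_i\,[F_i]+\sum_{a\to b}c_{ab}\,(a,b,a).
\]
By \eqref{square}, $\partial[F_i]$ involves only forward edges. The
backward edge $(b,a)$ therefore has coefficient $c_{ab}$ in $\partial x$,
so $c_{ab}=0$. The forward edge between $v_i$ and $v_{i+1}$ then has
coefficient $c_{i+1}-c_i$, so the $c_i$ are all equal. Thus $x$ is a
multiple of
\[
\sum_i[F_i]=Nz-zS=-\partial(NzS),
\]
where juxtaposition denotes concatenation of tuples, and the last equality
holds because $\partial z=0$.
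\end{proof}

\begin{proof}[Proof that $\HH_2^\Cube(G)\neq0$]
Define a linear form $\omega$ on $1$-chains by $\omega(v_0,v_1)=1$,
$\omega(v_1,v_0)=-1$, and $\omega=0$ on all other $1$-cubes. Then
\begin{itemize}
\item[$(*)$] $\omega$ sums to zero along any closed walk in $Z$ with at
most six steps, pauses allowed.
\end{itemize}
Indeed, such a walk misses an edge of $Z$. It thus lies in a tree, and
crosses each edge equally often in the two directions.

Define a linear form $\Phi$ on $\CC_2^\Cube(G)$ by
\[
\Phi(\sigma)=
\begin{cases}
\omega(\partial\sigma)&\text{if the square $\sigma$ takes the value $N$,}\\
0&\text{otherwise.}
\end{cases}
\]
This is well defined, since a degenerate square has boundary zero. By
\eqref{square}, the boundaries $\partial\langle F_i\rangle$ sum to $z$ over
odd $i$, and to $-z$ over even $i$. Hence $\theta=\sum_i\langle F_i\rangle$
is a cycle, and $\Phi(\theta)=\omega(z)=1$. To see that $\theta$ is not a
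boundary, it suffices to show that $\Phi(\partial Y)=0$ for every singular
$3$-cube $Y$.

If $Y$ misses $N$, then $\Phi$ vanishes on every face.

If $Y$ misses $S$, then a face that misses $N$ lies in $Z$. By $(*)$, the
formula $\Phi(\sigma)=\omega(\partial\sigma)$ holds for all six faces, and
so $\Phi(\partial Y)=\omega(\partial\partial Y)=0$.

Suppose that $Y$ meets both poles. Since the poles are at distance $3$,
they occur once each, at opposite corners. The other six corners form a
hexagon, which is mapped into $Z$. We have
$\Phi(\partial Y)=\omega(\partial U)$, where $U$ is the part of
$\partial Y$ formed by the three faces at the corner labeled $N$. In
$\partial U$ the three edges at that corner cancel, just as they do in
$\partial\partial Y$. What remains is one circuit of the hexagon, with a
minus sign on each edge that points against the circuit. Since
$\omega(b,a)=-\omega(a,b)$, statement $(*)$ gives $\omega(\partial U)=0$.
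\end{proof}

\section{Computations in Higher Dimensions}\label{sec-higher}

The next theorem contains the remaining assertions about $G_4$ that are
reported in \cite[Section 6]{BGJW} as results of computation. For
$\HH_2^\Cube$, see also \cite{JB}.

\begin{Theorem}\label{higher}
For $G=G_m$ with $m\ge4$,
\begin{enumerate}
\item[(i)] $\HH_2^\Cube(G)\cong R$ and $\HH_3^\Cube(G)=0$;
\item[(ii)] $\HH_3^\Path(G)\cong R$ and $\HH_n^\Path(G)=0$ for $n\ge4$.
\end{enumerate}
\end{Theorem}

Here we quote one result, homotopy invariance
(\cite[Theorem 3.8]{BCW}, \cite[Theorem 3.3]{GLMY2}): if $f,g:X\to X'$ are
maps of finite graphs such that $f(x)$ and $g(x)$ are equal or adjacent for
every $x$, then $f$ and $g$ induce the same map in each homology theory.
Call a graph \emph{contractible} if a sequence of such moves joins its
identity map to a constant map. It then has the homology of a point. Finite
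paths, rectangular grids, and a $4$-cycle with a pendant edge are all
contractible, by collapsing one leaf or one outer row at a time.

We also describe path chains by means of the short moves of Fu and Ivanov
\cite{FI}, which we call flips. Suppose that $X$ has no triangles, and that
any two distinct vertices have at most two common neighbors. This holds for
$G$. A \emph{turn} in a walk is a consecutive triple $(a,b,c)$ with
$a\ne c$. If $a$ and $c$ have a second common neighbor, then substituting
it for $b$ is a \emph{flip}. Otherwise the turn is \emph{blocked}. The
non-walks in the boundary of a walk arise by deleting the middle vertex of
a turn, and the resulting gap shows where the deletion took place. Hence:
\begin{itemize}
\item[$(**)$] A combination of walks lies in $\CC^\Path(X)$ if and only if
walks related by a flip have opposite coefficients, and walks with a
blocked turn have coefficient zero.
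\end{itemize}

Let $\CC$ denote either complex, and put $M=\CC(G-S)+\CC(G-N)$ and
$E=\CC(G)/M$.

\begin{Lemma}\label{small}
In both theories, $H_2(M)\cong R$ and $H_n(M)=0$ for $n\ge3$.
\end{Lemma}

\begin{proof}
Consider the graph map of $G-S$ that sends $v_i$ to $v_{i+1}$ for odd $i$,
and sends all other vertices to $N$. It is one move from the identity and
one move from a constant map. So $G-S$ is contractible, and by symmetry so
is $G-N$. The exact sequence
\[
0\to\CC(Z)\to\CC(G-S)\oplus\CC(G-N)\to M\to0
\]
now gives $H_n(M)\cong\HH_{n-1}(Z)$ for $n\ge2$.

To compute the latter group we pass to the universal cover, as in
\cite{BGJW2,JB}. Let $L$ be the two-way infinite path covering $Z$, and let
$t$ be its translation by $2m$ steps. For both $Z$ and $L$, the cubical
chains have a basis of non-degenerate cubes, and by $(**)$ the path chains
have a basis of walks without turns. Each basis element for $Z$ lifts to
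one for $L$, uniquely up to a power of $t$. For cubes this holds because no
square face can wind around $Z$. Hence
\[
0\to\CC(L)\xrightarrow{\,t-1\,}\CC(L)\to\CC(Z)\to0
\]
is exact. Every chain in $L$ lies in a finite path, so $L$ has the homology
of a point. It follows that $\HH_1(Z)\cong R$ and $\HH_n(Z)=0$ for $n\ge2$.
\end{proof}

Each edge of $G$ lies in exactly two quadrilaterals. Their union is a
$2\times3$ grid of one of the following kinds, where $P$ is the pole of
$F_i$ and $P'$ is the other pole:
\begin{equation}\label{grids}
F_i\cup F_{i+1}:\quad
\begin{matrix}
v_{i-1}&-&v_i&-&P'\\ |&&|&&|\\ P&-&v_{i+1}&-&v_{i+2}
\end{matrix}
\qquad\quad
F_i\cup F_{i+2}:\quad
\begin{matrix}
v_{i-1}&-&P&-&v_{i+3}\\ |&&|&&|\\ v_i&-&v_{i+1}&-&v_{i+2}
\end{matrix}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{higher}(i)]
By Lemma~\ref{small} and the long exact sequence of $M\subseteq\CC(G)$, it
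suffices to show that $H_2(E)=H_3(E)=0$. The complex $E$ is spanned by the
cubes that meet both poles, so $E_2=0$.

Let $Y$ be a $3$-cube meeting both poles. Its hexagon alternates between
even and odd vertices of $Z$. The three even vertices are pairwise at
distance at most $2$ in $Z$, so two of them coincide, because $m\ge4$. The
same holds for the odd vertices. Thus the hexagon lies in an arc with four
vertices, and $Y$ lies in some grid $D=F_i\cup F_{i+1}$.

The graphs $D$, $D-N$, $D-S$, and $D-N-S$ are contractible. By the first
exact sequence in the proof of Lemma~\ref{small}, applied to $D$, the
complex $M'=\CC(D-S)+\CC(D-N)$ has $H_2(M')=0$. Since $\partial Y$ is a
cycle of $M'$, we have $\partial Y=\partial y$ for some $y\in M'_3$. Then
$Y-y$ is a cycle in $D$, and hence a boundary. As $M'\subseteq M$, the cube
$Y$ is a boundary in $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(ii)]
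Call a walk \emph{good} if no walk in its flip class has a blocked turn. By
$(**)$, every path chain is a sum of path chains each supported on one
class of good walks. Subwalks and reversals of good walks are good. Call a
$3$-walk from one pole to the other a \emph{meridian}. Since $m\ge4$, a
turn through a pole from $v_j$ to $v_{j\pm4}$ is blocked. This has two
consequences.
\begin{enumerate}
\item[(a)] The arc $(v_{i-1},v_i,v_{i+1},v_{i+2})$ is not good, since two
flips change it to $(v_{i-1},P,v_{i+3},v_{i+2})$.
\item[(b)] No good walk properly contains a meridian. Indeed, the meridians
from $N$ to $S$ form a single flip class. So in $(N,a,b,S,v_j)$ we can make
$b=v_{j+4}$. The other cases are symmetric.
\end{enumerate}

We claim that a good walk that lies in no quadrilateral is a meridian. Let
$w=(w_0,\dots,w_n)$ be a shortest subwalk that lies in no quadrilateral. By
(b), it is enough to show that $w$ is a meridian. Every edge and every
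unblocked turn lies in a quadrilateral, so $n\ge3$. The walks
$(w_0,\dots,w_{n-1})$ and $(w_1,\dots,w_n)$ lie in two different
quadrilaterals, which share the edge $w_1w_2$. Thus $w$ crosses one of the
grids \eqref{grids}: it takes one horizontal step, then $n-2$ vertical
steps, and then a second horizontal step in the same direction. Flips
interchange consecutive horizontal and vertical steps, so every reordering
of these steps gives a good walk. In the second grid, some reordering runs
along the top row, which is a blocked turn. So we are in the first grid.
There, a reordering that begins horizontal, vertical, horizontal begins
with an arc of $Z$ or with a meridian. By (a) it is a meridian, and by (b)
we have $n=3$. This proves the claim.

A walk in a quadrilateral stays there under flips, so chains supported on
its class lie in $M$. By $(**)$, the chains supported on the two classes of
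meridians are the multiples of $NzS$ and of its reversal. Hence
$E_3\cong R^2$, and $E_n=0$ for $n\neq3$. Lemma~\ref{small} and the long
exact sequence give $\HH_n^\Path(G)=0$ for $n\ge4$, together with an exact
sequence
\[
0\to\HH_3^\Path(G)\to R^2\to R\to\HH_2^\Path(G)=0.
\]
The kernel of a surjection $(x,y)\mapsto rx+sy$ from $R^2$ to $R$ is freely
generated by $(s,-r)$. Therefore $\HH_3^\Path(G)\cong R$.
\end{proof}

\begin{Corollary}
For $G_m$ with $m\ge4$, the map $\psi_*$ is not injective in dimension $2$
and not surjective in dimension $3$. \qed
\end{Corollary}

\section{Comments and a Question}\label{sec-comments}

The hypothesis $m\ge4$ is sharp. The graph $G_3$ is the cube $Q_3$, which
is contractible. Its equator is a hexagon, so $(*)$ fails.

The proofs also show where the two theories part. The chains coming from
the two hemispheres have the same homology in both theories, with one class
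in dimension $2$. Path homology fills this class with $NzS$, whatever the
length of the equator. A singular $3$-cube that joins the poles can use
only six equatorial steps, and so cubical homology does not fill it.

\begin{Question}
Is $\HH_n^\Cube(G_m)=0$ for all $n\ge4$ and $m\ge4$?
\end{Question}

The group $\HH_4^\Cube(G_4)$ has been computed by machine in \cite{EKK}.
Some caution is needed in general, since Ivanov and Xu \cite{IX} have shown
that suspensions of graphs can have unexpected cubical homology in high
dimensions.

\end{document}
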